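# A converse of the index theorem and the selection of sources and sinks in excitable media with holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The indices of the spiral waves and holes in a compact excitable surface add up to zero. We prove a dynamical converse for the FitzHugh-Nagumo equation with slow recovery and inhomogeneous excitability. On a sufficiently large surface of any shape, every nonzero assignment of indices to the holes that obeys this rule is maintained for all time by an open set of solutions. Their mean period is, to leading order, the least travel time per unit index among closed curves. On punctured spheres the optimal curves also determine the late wave pattern, and hence which holes are sources and which are sinks. On a homogeneous sphere with two circular holes the smaller hole is the source, whereas a gradient in excitability can turn both holes into sinks.

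## I. Introduction

Waves that circulate around obstacles organize the activity of many chemical and biological media. In the atria they travel around valves, veins and scars. Building on earlier topological work [1], Davidsen, Glass and Kapral [2] assigned an index to each hole of an excitable surface and showed that the indices of holes and spirals sum to zero. Their simulations of the FitzHugh-Nagumo (FHN) equation also produced pairs in which one spiral emits waves and the other absorbs them, as observed on chemical beads [3]. Index arguments have since been applied to fibrillation [4] and atrial tachycardia [5].

The index theorem is a necessary condition. It does not say whether an allowed set of indices can last, what period results, or which spiral becomes the source. Answers are known for reduced models. The closest is due to Gravner, Lyu and Sivakoff [6], who proved that the firing rate of the three-state Greenberg-Hastings automaton on a finite graph is the largest ratio of winding number to length among its cycles. The underlying kinematic picture goes back to Wiener and Rosenblueth [7]. Li and Scheel [8] constructed anchored spirals for curvature flow, and Dai [9] constructed spirals on spheres for the oscillatory Ginzburg-Landau equation. For excitable reaction-diffusion systems, the theories of spiral selection and competition in Refs. [10,11] are formal. The rigorous interface limits of Refs. [12] cover bounded intervals of rescaled time, so they do not exclude an eventual wave break.

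In this paper we answer the three questions for waves attached to holes in the FHN equation itself, in the limit of slow recovery and large size. The results hold for all time and through any number of wave collisions. They require no symmetry, convexity or homogeneity. To our knowledge, this has not been proved before for an excitable reaction-diffusion system.

## II. Indices and Travel Times

Let $M$ be a smooth, compact, connected, oriented Riemannian surface, possibly with smooth boundary. A phase field $\Phi:M\to S^1$ without singular points gives each closed curve $\Gamma$ the index
$$I(\Gamma)=\frac1{2\pi}\oint_\Gamma d\Phi .$$
This defines an *index class* $I\in H^1(M;\mathbb Z)$. On a sphere with holes, the rims generate the homology, with the single relation that their sum vanishes. The index classes are then exactly the lists of hole indices with $\sum_j I_j=0$, which is the condition of Ref. [2]. In higher genus, $I$ also records winding around the handles.

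Fix $I\ne0$ and a smooth map $\Theta:M\to\mathbb R/\mathbb Z$ whose winding numbers are $-I$. By Sard's theorem and an isotopy, we may assume that $\Gamma_0=\{\Theta=0\}$ is a regular level set meeting the boundary at right angles. As in Ref. [6], we work on a covering space,
$$\tilde M=\{(x,s)\in M\times\mathbb R:\ \Theta(x)=s \bmod 1\}.$$
We call $s$ the *height* and denote it again by $\Theta$. The deck transformation $\sigma$ raises the height by one. The cover has a finite number $q$ of components, each invariant under $\sigma^q$ and compact modulo $\sigma^q$.

For a speed $c_0(x)>0$, let $\ell(\Gamma)=\int_\Gamma ds/c_0$ be the travel time and $d_c$ the corresponding distance. Define
$$P=\inf_{I(\Gamma)\neq0}\frac{\ell(\Gamma)}{|I(\Gamma)|}>0 .\tag{1}$$
Two points in one component of $\tilde M$ whose heights differ by $h$ satisfy
$$d_c=Ph+o(h)\qquad(h\to\infty).\tag{2}$$
For the lower bound, close the projection of a connecting path by an arc of bounded length. For the upper bound, run repeatedly around a nearly optimal curve.

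## III. The FitzHugh-Nagumo Equation

Let $M_L$ be $M$ magnified by a factor $L$, with distance $d$. We consider
$$u_t=\nabla^2u+f(u)-v,\qquad v_t=\delta\,[u-\alpha v+\beta(x)],\qquad f(u)=u-\tfrac13u^3,\tag{3}$$
on $M_L$ with no-flux boundary conditions. This is the model of Ref. [2] in rescaled units, with $\delta=\epsilon^2$. The phase is $\Phi=\arg(u+iv)$, and it is singular where $u=v=0$. We take $0<\alpha<1$ and any smooth function $\beta$ on $M$ with
$$1-\tfrac23\alpha<\beta(x)<\sqrt3 .\tag{4}$$
For small $\delta$, the kinetics oscillates below this interval, and above it a front cannot advance into the rest state.

For $|v|<2/3$, let $h_-<h_0<h_+$ be the roots of $f(u)=v$. At frozen $v$, the planar front between $h_-$ and $h_+$ has speed
$$c(v)=\sqrt{3/2}\,|h_0(v)|,\qquad dc/d|v|\ge1 .$$
The upper state advances if $v<0$ and retreats if $v>0$. The slow rates $g_\pm=h_\pm(v)-\alpha v+\beta$ decrease in $v$ with slope at most $-\alpha$. By (4), $g_+>0$, and $g_-$ has a unique zero $v_0(x)\in(-2/3,0)$, the rest value. In Eq. (1) we use $c_0=c(v_0)$.

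The initial condition is a pulse along $\Gamma_0$. Let $V(x,s)$ solve $V_s=g_+$ with $V(x,0)=v_0$, and let $a_0(x)$ be the time at which $V=|v_0|$. In a collar of $\Gamma_0$ put
$$\tau_0=\frac{L\,\Theta}{c_0|\nabla\Theta|},\qquad s=-\delta\tau_0,$$
where the gradient is taken on $M$, and set
$$\begin{aligned}v^0&=V\big(x,\max\{0,\min(s,2a_0-s)\}\big),\\ u^0&=h_-(v^0)+[h_+(v^0)-h_-(v^0)]\,\chi(-\tau_0)\,\chi(\tau_0+a_0/\delta).\end{aligned}\tag{5}$$
Here $\chi(t)=(1+e^{-\lambda_0t})^{-1}$, with $\lambda_0=c_0\,(h_+-h_-)(v_0)/\sqrt6$, is the time course of the planar front. The exponentially small tail is cut off at the edge of the collar, and the medium outside is at rest.

**Theorem 1.** *Fix $M$, $\alpha$, $\beta$, an index class $I\neq0$ and $\theta>0$. There is $\varepsilon_0>0$ such that, if $\delta\le\varepsilon_0$ and $\delta L\ge1/\varepsilon_0$, every solution of (3) with continuous initial data uniformly within $\varepsilon_0$ of (5) has the following properties.*

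*(i) For all $t\ge0$ there is no phase singularity, and the index class is $I$.*

*(ii) Every point fires infinitely often. With $\Phi$ followed continuously in time, all accumulation points of the mean period $2\pi t/\Phi(x,t)$ as $t\to\infty$ lie between $LP/(1+\theta)$ and $(1+\theta)LP$.*

Thus the sum rule is the only constraint on the hole indices in this regime. Moreover, any finite collection of index classes coexists in one sufficiently large and slow medium.

## IV. Persistence of the Indices

We show by induction in time that fronts and backs stay sharp, that each back keeps pace with its front, and that no wave catches up with its predecessor. Let $\varepsilon$ be the largest of $\delta$, $1/(\delta L)$ and the distance of the initial data from (5). The symbol $o(1)$ refers to $\varepsilon\to0$, and constants are independent of $\varepsilon$ and of time.

Fix $\nu>0$ so small that
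$$K=[\min|v_0|-3\nu,\ \max|v_0|+3\nu]\subset(0,2/3).$$

### A. Fronts in a frozen medium

Consider solutions of
$$U_t=\nabla^2U+f(U)-w,\qquad h_-(w)\le U\le h_+(w),\tag{6}$$
on $\mathbb R^2\times\mathbb R$, with $w$ constant. We take $w\in-K$ and write $c=c(w)$. The case $w\in K$ follows by changing signs.

**Lemma 1.** *There are $\kappa,\gamma>0$, with $h_+(\max K)\ge1+2\kappa$ and $\gamma<\min_Kc$, and for each $\eta>0$ a time $R_\eta$, such that the following hold for all $w\in-K$ and $t\ge R_\eta$.*

*(a) If $U(0,0)\ge h_+-\kappa$, then $U(0,\cdot)>0$ at all later times, and $U(y,t)>h_+-\kappa$ for $|y|\le(c-\eta)t$.*

*(b) If $U(y,-t)\le h_-+\kappa$ for $|y|\le(c+\eta)t$, then $U(0,0)<h_-+\kappa$.*

*(c) In (b), the radius $(c-\gamma)t$ suffices if also $U\le h_+-\kappa$ on that disk throughout $[-t,0]$.*

Part (c) says that an incomplete excitation travels strictly more slowly than a front. It will keep the width of the waves bounded, a property studied for scalar equations in Refs. [13].

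*Proof.* We use the theorem of Aronson and Weinberger [14] for a bistable equation whose upper state advances with speed $c>0$. For each level above the unstable zero there is a radius with the following property. A solution between the stable zeros that initially lies above this level on a disk of that radius converges to the upper zero, uniformly on $|y|\le c't$ for each $c'<c$.

Apply this at level $0$ with $w=-\min K$. By comparison, there are $\rho$ and $t_*$, independent of $w$, such that $U(\cdot,0)\ge0$ on $|y|\le\rho$ implies $U(0,t)>0$ for $t\ge t_*$. It also implies $U>0$ on any prescribed disk after a fixed time.

If $U(0,0)\to h_+$ along a sequence of solutions, then $U\to h_+$ locally uniformly, by compactness and the strong maximum principle. For small $\kappa$, the hypothesis of (a) therefore gives $U>0$ on $\{|y|\le\rho\}\times[0,t_*]$. Applying the cited theorem again, with a value slightly larger than $w$ taken from a finite grid, proves (a) uniformly in $w$.

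For (b) and (c) we construct a barrier in the manner of Ref. [15]. Take $w'$ slightly below $w$, and set
$$p_0(u)=\frac{(u-h_-)(h_+-u)}{\sqrt6},\qquad p=p_0\,(1-\epsilon_1e^{Nu}),$$
with the roots evaluated at $w'$. Since $p_0'+(f-w')/p_0=c(w')$,
$$Q:=p'+\frac{f-w'}{p}=c(w')-\epsilon_1e^{Nu}\,[Np_0+2p_0'-c(w')]+O(\epsilon_1^2).$$
For (b), take $\epsilon_1=0$ and $m=h_+(w)$. Then $Q\le c':=c+\eta/2$.

For (c), take $m=h_+(w)-\kappa$. At $u=h_-$ we have $2p_0'-c(w')=[h_+-h_-+2(h_0-h_-)]/\sqrt6>0$. For large $N$ the bracket in $Q$ is therefore positive on $[h_-,h_+-\kappa]$. Fixing a small $\epsilon_1$ gives $Q\le c(w')-3\gamma$ there, with $\gamma>0$ uniform in $w'$. Hence $Q\le c':=c-2\gamma$ when $w'$ is close to $w$.

In both cases the disk in the hypothesis has radius $c''t$ with $c''>c'$. Comparison with the kinetics and compactness show that, after a fixed time, $U\le h_-(w')$ on a disk that is smaller by a fixed amount. Let $r$ start at that radius and decrease at the rate $(c'+c'')/2$.

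Let $\Psi'=p(\Psi)$ with $\Psi(0)=m$, and put $\bar U=\Psi(\varrho-r)$ with $\varrho=(\lambda^2+|y|^2)^{1/2}$. On $\varrho\le r$,
$$\bar U_t-\nabla^2\bar U-f(\bar U)+w\ \ge\ \Psi'\Big[\frac{c''-c'}2-\frac2\lambda+p'(\Psi)\frac{\lambda^2}{\varrho^2}\Big].$$
The last term is negative only where $r-\varrho$ is bounded, and $r$ is of order $t$. The right side is thus nonnegative if first $\lambda$ and then $t$ are large. Also $\bar U\ge U$ at the starting time and on $\varrho=r$. Hence $U(0,0)\le\Psi(\lambda-r)$, which tends to $h_-(w')<h_-(w)+\kappa$ as $t\to\infty$. ∎

Fix $R_0\ge\max(1,R_\gamma)$ with $(c-\gamma)R_0\ge1$ on $K$. Fix $W>R_0$ larger than the time any of the planar fronts needs to pass between $h_-+\kappa$ and $h_+-\kappa$.

### B. Switching times

Call a point *up* if $u\ge h_+(v)-\kappa$ and *down* if $u\le h_-(v)+\kappa$. In these definitions $v$ is clipped to $|v|\le\max K$, so that both imply $|u|\ge1+\kappa$. Let $S_n$ mean up for odd $n$ and down for even $n$.

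We label the initial state on $\tilde M$ by integers with $n(\sigma x)=n(x)-2$. Start from the midline $s=a_0/2$ of the pulse at height $0$.

- Between the midline and height $1/2$, put $n=1$ at up points and $n=0$ elsewhere.
- Between height $-1/2$ and the midline, put $n=2$ at down points and $n=1$ elsewhere.

Set $t_n(x)=0$ for $n\le n(x)$. For larger $n$, let $t_n(x)$ be the first time after $t_{n-1}(x)$ at which $x$ is in $S_n$, or $\infty$ if there is none. Then $t_{n+2}(x)=t_n(\sigma x)$, so the two functions $t_1$ and $t_2$ describe all switches.

The back arrives at $b=t_2$. The front arrives at $\tau=t_1$ where $t_1>0$. Where $t_1=0$, we put $\tau=\tau_0$ in the collar of height $0$ and $\tau=-\infty$ behind it.

Let $a_\pm(x)$ be the times at which $V=|v_0|\pm2\nu$, and let $A=2\max a_+$. Let $-\Lambda$ be a lower bound for the slope of $g_-$ on $|v|\le\max K$. Choose $D$ so that points of one component of $\tilde M$ whose heights differ by at most one satisfy $d\le DL$. Put $C_1=2\max_M|\nabla\Theta|$, and fix a multiple $J$ of $q$ with $J-1\ge C_1(WD+1)$.

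Given a small $\mu<\nu/2$, choose $G_1<\dots<G_J$ successively, and then $\eta$, so that
$$2e^{-\alpha(G_1-A)}<\mu,\qquad 2e^{-\alpha(G_{j+1}-G_j-A)}\le\tfrac12\nu e^{-\Lambda G_j},\qquad \eta\le\tfrac15\nu e^{-\Lambda G_J}.\tag{7}$$

Write $t\wedge T=\min(t,T)$. The induction hypothesis $H(T)$ consists of five statements.

- **(H1)** $|t_n(x)\wedge T-t_n(y)\wedge T|\le W$ whenever $d(x,y)\le1$.
- **(H2)** If $t\le T$ and $t_n(x)+W\le t\le t_{n+1}(x)-W$, then $x$ is in $S_n$ at time $t$.
- **(H3)** If $0<b(x)\le T$, then $b(x)\ge\tau(x)+a_-(x)/\delta$.
- **(H4)** If $b(x)>0$, then $b(x)\wedge T\le\tau(x)+a_+(x)/\delta$.
- **(H5)** If $0<\tau(x)\le T$, then $\tau(x)-\tau(\sigma^{-j}x)\ge G_j/\delta$ for $1\le j\le J$.

Solutions of (3) stay in a fixed invariant rectangle, and $|\nabla u|\le C(1+t^{-1/2})$ by parabolic estimates. Integrating the equation for $v$ gives
$$|v(x,t)-v(y,t)|\le C\,d(x,y)+2\varepsilon .\tag{8}$$

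As $\varepsilon\to0$, bounded parts of $M_L$ converge to parts of a plane or half-plane. We extend limits on a half-plane by reflection. Every local limit of (5) is a stable constant state, or a planar front or back of speed $c_0$ moving parallel to any boundary. On bounded time intervals, the solution converges locally to the corresponding explicit solution.

These explicit solutions show that, *for each fixed $T$, $H(T)$ holds when $\varepsilon$ is small*. Indeed, (H1) and (H2) follow from the choice of $W$. Statements (H3) and (H4) follow from $a_-<a_0<a_+$. In (H5), $x$ is near the initial front, so $\tau(\sigma^{-j}x)=-\infty$.

In the next two subsections we consider any sequence of solutions with $\varepsilon\to0$ and times $T\to\infty$ for which $H(T)$ holds. We prove that $H(T+1)$ holds far enough along the sequence. We omit the sequence index and pass to subsequences freely.

### C. The waves stay sharp

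At each point define $\bar v$ by $\bar v(x,0)=v^0(x)$ and $\bar v_t=\delta g_\pm(\bar v)$, with the plus sign on $[t_n,t_{n+1})$ for odd $n$. Put
$$z(x)=\bar v(x,\tau(x))-v_0(x),\qquad G(x)=\delta[\tau(x)-\tau(\sigma^{-1}x)].$$
By (H4) and (5), before a front at $0<\tau(x)\le T$ the point has recovered for a time at least $(G-A)/\delta$, unless it started within $O(\delta)$ of $v_0$. Hence
$$0\le z\le2e^{-\alpha(G-A)}+o(1),\tag{9}$$
and $z<\mu$ by (H5). The flow of $g_+$ is contracting, so between front and back
$$-o(1)\le\bar v(x,t)-V\big(x,\delta(t-\tau(x))\big)\le\mu+o(1).\tag{10}$$
With (H3) and (H4), it follows cycle by cycle that $|\bar v|\le\max K$ up to time $T$, with $\bar v\in-K$ at fronts and $\bar v\in K$ at backs. Consecutive positive switching times up to $T$ are at least a constant times $1/\delta$ apart. Since recovery starts from $K$, we also have
$$z(x)\ge\nu e^{-\Lambda G(x)}\quad\text{if }\tau(\sigma^{-1}x)>0.\tag{11}$$

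**Lemma 2.** *For fixed $r$, $v(y,t)-\bar v(x,t)\to0$ uniformly for $d(x,y)\le r$ and $t\le T+r$.*

*Proof.* Fix $x$. Let $\bar u=h_\pm(\bar v(x,t))$ on the current branch, $\tilde u=u-\bar u$ and $\tilde v=v-\bar v(x,t)$. With the weight $\omega=e^{-\sqrt\kappa\,d(x,\cdot)}$, put
$$E=\int_{M_L}\omega^2(\delta\tilde u^2+\tilde v^2).$$
Areas of balls grow at most quadratically, uniformly in $L$. Between switches the cross terms in $\dot E$ cancel, and integration by parts gives
$$\frac{\dot E}{2\delta}\le\int\omega^2\big\{\kappa\tilde u^2+\tilde u\,[f(u)-f(\bar u)]-\alpha\tilde v^2\big\}+C\delta .$$
The last term accounts for $\bar u_t$ and for the variation of $\beta$.

Let $\Delta(t)$ be the distance from $t$ to the set $\{t_n(x)\wedge T\}_n$. By (H1) and (H2), every $y$ with $W(d(x,y)+2)\le\Delta(t)$ is in the state $S_n$ that corresponds to the current branch of $x$. There $\tilde u\,[f(u)-f(\bar u)]\le-2\kappa\tilde u^2$. The remaining points have total weight at most $Ce^{-\Delta/C}$. Thus
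$$\dot E\le-2\alpha\delta E+C\delta\,(\delta+e^{-\Delta(t)/C}).$$
At a switch, $E$ jumps by $O(\delta)$, and any interval of length $1/\delta$ contains a bounded number of switches. Hence $E\le E(0)+C\delta=o(1)$ up to time $T$. Equation (8) turns this into a pointwise bound. During a further time $r$, both $v$ and $\bar v$ change by $O(\delta)$. ∎

Consequently, around any points $(x,t)$ with $t\to\infty$ and $t\le T+O(1)$, the solution converges locally to a solution $U$ of (6) with $w=\lim\bar v(x,t)$. The bounds in (6) hold because $U$ is bounded and defined for all times. We next show that each switch belongs to a single isolated wave.

**Lemma 3.** *Let $t=t_n(x)\to\infty$ with $t\le T+O(1)$. Then $w\in-K$ for odd $n$ and $w\in K$ for even $n$. For $y$ at bounded distance from $x$,*
$$t_{n-1}(y)-t\to-\infty,\qquad t_n(y)-t=O(1),\qquad t_{n+1}(y)-t\to\infty .$$

*Proof.* Suppose first that $t\le T$. The range of $w$ was found above. The separation of switches and (H1) give the first limit and the lower bound on $t_n(y)$. Lemma 1(a) gives the upper bound. Applied at $(y,t_n(y))$, it also shows that $U$ keeps its sign there afterwards, which gives the last limit.

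If $t>T$, let $m\le n$ be the least index with $t_m(x)>T$. Then $t_{m-1}(x)-T\to-\infty$, since otherwise the first case would give $t_m(x)-T\to\infty$.

Suppose that no point at bounded distance has $t_m\le T$. By (H1) and (H2), the limit $U$ is then in $S_{m-1}$ on the whole plane at the time corresponding to $T-W$. It stays so by comparison, which contradicts $t_m(x)=T+O(1)$.

Hence some such point has $t_m\le T$, and there $t_m=T+O(1)$ by (H1). The first case applies at that point. It gives $m=n$ and all the assertions. ∎

Lemmas 3 and 1(a), applied with either point as the starting point, give in the same situation
$$|t_n(y)-t_n(x)|\le R_0\quad\text{if}\quad d(x,y)\le(c(w)-\gamma)R_0 .\tag{12}$$
A new violation of (H1) would involve a switch at time $T+O(1)$. Thus (12) proves (H1) at $T+1$.

To extend (H2), let $T<t\le T+1$ and $t_n(x)+W\le t\le t_{n+1}(x)-W$. It suffices to show that $U$ is strictly inside $S_n$ at the limit point. There are three cases.

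1. If $t-t_n(x)$ is bounded, use Lemmas 3 and 1(a).
2. If $t_{n+1}(x)-t$ is bounded, then (12) gives $t_{n+1}(y)\ge t+W-R_0$ on the disk of radius $(c-\gamma)R_0$. No point of this disk is in $S_{n+1}$ during $[t-R_0,t]$. All its points are in $S_n$ at time $t-R_0\le T$, by Lemma 3 and (H2). Lemma 1(c) applies.
3. If both differences diverge, they do so at all points within bounded distance, by (H1) and Lemma 3. By (H2), $U$ is in $S_n$ everywhere at the time corresponding to $T-1$. Comparison with the kinetics gives the claim.

We also need two-sided control of the speed. Let $F$ be $\tau$ or $b$. Put $c_F(x)=c(\bar v(x,F(x)))$, with $c_\tau=c_0$ where $\tau\le0$.

**Lemma 4.** *There is $R\ge2$, depending on $\eta$, such that the following hold far enough along the sequence. They apply to $F=\tau$ where $-A/\delta\le\tau(x)\le T+1$, and to $F=b$ where $T/2\le b(x)\le T+1$.*

**(U)** *$|F(y)-F(x)|\le R-1$ whenever $d(x,y)\le(c_F(x)-\eta)R$.*

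**(L)** *There is $y$ with $d(x,y)\le(c_F(x)+\eta)R$ and $F(y)\le F(x)-R$.*

*Proof.* Take a sequence of points where one of the statements fails.

If $F(x)\to\infty$, then (U) follows like (12), using Lemma 1(a) with $\eta/2$. If (L) failed, then by Lemma 3 and (H2) the whole disk would be in the preceding state at time $F(x)-R-W$. For large $R$ we have $(c+\eta)R>(c+\eta/2)(R+W)$. Lemma 1(b) then excludes a switch at time $F(x)$.

If $F(x)=\tau(x)$ is bounded above, the explicit initial limits give $|\tau-\tau_0|\le W$ near $x$. Locally $\tau_0$ becomes linear, with slope $1/c_0$ and gradient parallel to any boundary. Both statements follow for large $R$. ∎

### D. The waves stay apart

Each remaining step uses (L) to trace a supposed violation back to an earlier point, where $H(T)$ applies, and (U) to return. This requires two speeds that differ by at least $2\eta$. Note that $a_\pm/\delta$ varies by $o(1)$ over bounded distances, because $\delta L\to\infty$. By Lemma 3, the estimates (9)–(11) extend to time $T+1$.

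*Extension of (H3).* Suppose $T<b(x)\le T+1$ and $b(x)<\tau(x)+a_-(x)/\delta$. By (10), $\bar v\le|v_0|-2\nu+\mu+o(1)$ at the back, whereas $|\bar v|\ge|v_0|-\mu$ at the front. Thus $c_b(x)+2\eta\le c_\tau(x)$.

Take $y$ from (L) for $b$. Then $b(y)\le T$, and $b(y)>0$ by (H1). Statement (U) for $\tau$ and (H3) at $y$ give
$$\tau(x)\le\tau(y)+R-1\le b(x)-a_-(x)/\delta-1+o(1),$$
a contradiction.

*Extension of (H4).* A new violation means that $t:=\tau(x)+a_+(x)/\delta$ lies in $[T,T+1)$ and $b(x)>t$. Take $y$ from (L) for $\tau$. By (H1), $b(y)\ge T-O(1)$. By (H4) at $y$, $b(y)\le t-R+o(1)$.

Equation (10) and Lemma 2 show that $\bar v\ge|v_0|+2\nu-o(1)$ at this back. Thus $c_b(y)\ge c_\tau(x)+2\eta$. Statement (U) for $b$ gives $b(x)\le t-1+o(1)$, a contradiction.

*Extension of (H5).* Suppose that (H5) fails at a point $x$ with $T<\tau(x)\le T+1$. Let $j$ be the largest index for which it fails there, and put $x'=\sigma^{-j}x$.

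Iterating (L) produces a chain of points from $x$ that ends where $\tau\le0$, and hence at height at most $0$. Each step lowers $\tau$ by at least $R$ and changes the height by at most $C_1R/L$. In particular,
$$\Theta(x)\le C_1(\tau(x)+R)/L .$$
If $\tau(x')\le0$, the violation would force both $\tau(x)$ and $\tau(x')$ to be $O(1/\delta)$. Then $\Theta(x)\le o(1)$ and $\Theta(x')=o(1)$, although these heights differ by $j$. Hence $\tau(x')>0$, and so $\Theta(x')\ge-o(1)$.

Suppose $j=J$. Let $y$ be the first point of the chain with $\Theta(y)\le\Theta(x')+1$. Then $\tau(x)-\tau(y)\ge(J-1)L/C_1$. Since $q$ divides $J$, the points $y$ and $x'$ lie in one component, so $d(y,x')\le DL$. By (H1) and the choice of $J$,
$$\tau(x)-\tau(x')\ge(J-1)L/C_1-W(DL+1)\ge L-W>G_J/\delta ,$$
a contradiction.

Suppose $j<J$. Since (H5) holds at $x$ with index $j+1$, we have $G(x')\ge G_{j+1}-G_j$, whereas $G(x)<G_j$. Equations (7), (9) and (11) give
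$$z(x)-z(x')\ge\tfrac12\nu e^{-\Lambda G_j}-o(1)>2\eta .$$
The leading wave therefore enters better recovered medium, and $c_\tau(x')\ge c_\tau(x)+2\eta$. Take $y$ from (L) at $x$. Then $0<\tau(y)\le T$. Statement (U) at $x'$ and (H5) at $y$ give
$$\tau(x')\le\tau(\sigma^{-j}y)+R-1\le\tau(x)-G_j/\delta-1,$$
again a contradiction.

The sequence was arbitrary. There is therefore $T_0$ such that, for small $\varepsilon$ and all $T\ge T_0$, $H(T)$ implies $H(T+1)$ together with (U) and (L). Since $H(T_0)$ holds for small $\varepsilon$, all these statements hold for all time.

### E. Conservation of the indices and the period

By (H2), $|u|>1$ except within a time $W$ of a switch or of $t=0$. Near a switch, Lemma 2 keeps $v$ away from zero, with $v<0$ at fronts and $v>0$ at backs. For $t\le W$, the explicit limits stay away from the origin. Thus $(u,v)$ never vanishes, and $\Phi$ gains $2\pi$ per cycle.

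Crossing the initial pulse in the direction of increasing $\Theta$ runs through this cycle backwards. The initial index class is therefore $I$, and it is conserved by homotopy. This proves (i).

We have $c_\tau=c_0+O(\mu)$. If $\mu$ and $\eta$ are small in terms of $\theta$, applying (U) along a shortest path gives
$$|t_1(x)-t_1(y)|\le(1+\theta)L\,d_c(x,y)+R .\tag{13}$$
By (L), each $x$ with $\tau(x)>0$ has a predecessor $y$ with
$$L\,d_c(x,y)\le(1+\theta)R,\qquad \tau(y)\le\tau(x)-R .\tag{14}$$
The set $Z=\{t_1=0\}$ lies between $\{\Theta\le-1\}$ and $\{\Theta\le0\}$. Equation (13) and iteration of (14) give
$$\frac{L\,d_c(x,Z)}{1+\theta}-R\le t_1(x)\le(1+\theta)L\,d_c(x,Z)+R .$$
The successive firing times at a point are $t_1(\sigma^mx)$. By (2), $d_c(\sigma^mx,Z)/m\to P$. This proves (ii) and completes the proof of Theorem 1. ∎

## V. Spiral Wave Dynamics in Spherical Geometries

### A. Punctured spheres

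Let $M$ now be a sphere with holes, with any metric. After a small perturbation, any closed curve can be cut into simple loops. A simple loop has $|I(\Gamma)|\le\sum_j|I_j|$. The infimum (1) is therefore approached by simple loops of bounded length. We call a uniform limit of such a minimizing sequence a *minimal circuit*. Minimal circuits exist by the Arzelà-Ascoli theorem and attain $P$. Let $\mathcal D\subset\tilde M$ be the preimage of their union.

A *late pattern* is a locally uniform limit
$$B(x)=\lim\,[\tau(\sigma^mx)-\tau(\sigma^mx_0)]/L,$$
where $x_0$ is fixed, $\varepsilon\to0$, and the wave number $m\to\infty$ at an arbitrary rate. It is the activation map of a late wave. Every such sequence has a convergent subsequence, by (13) and the monotonicity of $\tau(\sigma^mx)$ in $m$.

**Theorem 2.** *Every late pattern is generated on the minimal circuits:*
$$B(x)=\inf_{y\in\mathcal D}\,[B(y)+d_c(y,x)].\tag{15}$$
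*Suppose that the minimal circuit is unique, simple and of index $\pm1$. Let $\xi(r)$ be its lift, parametrized by travel time towards increasing height. Then the late pattern is unique up to a constant:*
$$B(x)=\text{const}+\lim_{r\to-\infty}\,[r+d_c(\xi(r),x)].\tag{16}$$

*Proof.* We adapt the classical analysis of minimal geodesics [16]. In the limit, $\theta$ may be taken arbitrarily small. By (13), $B$ is 1-Lipschitz for $d_c$, which gives "$\le$" in (15).

Iterating (14) shows that, for each $x$ and $s>0$, there is $y$ with $B(x)-B(y)=d_c(x,y)=s$. Joining shortest paths, we obtain a unit-speed minimizing ray $\zeta$ from $x$ with $B(\zeta(s))=B(x)-s$.

Since $B\circ\sigma\ge B$, the function $B$ is bounded below on $\{\Theta\ge0\}$. The height along $\zeta$ therefore tends to $-\infty$. Comparison with a path that follows a minimal circuit gives
$$s\le P\,[\Theta(x)-\Theta(\zeta(s))]+C .\tag{17}$$

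Choose $s_i$ with $s_{i+1}\ge s_i+1$ so that the distances between the projections of consecutive points $\zeta(s_i)$ are summable. Close the projected arcs by these short segments to obtain loops $\Gamma_i$. Their excesses $\ell(\Gamma_i)-PI(\Gamma_i)$ are nonnegative by (1) and summable by (17), so they tend to zero. Since $\ell(\Gamma_i)\ge1$, eventually $I(\Gamma_i)\ge1$.

Perturb $\Gamma_i$ by an amount tending to zero and cut it into simple loops. Each has nonnegative excess, so one of them has positive index and excess tending to zero. A subsequence of these converges to a minimal circuit. Thus there are $s\to\infty$ and $y\in\mathcal D$ with $d_c(y,\zeta(s))\to0$. Along them $B(y)+d_c(y,x)\to B(x)$, which proves (15).

In the second case these points are $\xi(r_i)$ with $r_i\to-\infty$. Both $B(\xi(r))-r$ and $r+d_c(\xi(r),x)$ are monotone in $r$. The second is bounded below, because $\xi$ is minimizing by (1). Their sum tends to $B(x)$ along $r_i$, and the limit of the first does not depend on $x$. This is (16). ∎

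We call a hole of nonzero index a *source* if its rim is a minimal circuit. We call it a *sink* if its rim meets no minimal circuit, in which case (15) shows that it is driven entirely from elsewhere. Two sources can coexist only if their travel times per unit index are exactly equal.

Consider a homogeneous unit sphere with two disjoint circular holes in arbitrary positions, with areas $A_1<A_2$ and indices $\pm1$. A simple loop separating the holes encloses, on the side of the first hole, an area $A'\in[A_1,4\pi-A_2]$. By the isoperimetric inequality, its squared length is at least
$$A'(4\pi-A')\ge A_1(4\pi-A_1),$$
with equality on the right only for $A'=A_1$. A minimal circuit therefore passes through every point of the smaller rim and is no longer than that rim, so it coincides with it.

*The smaller hole is the source, the larger hole is a sink, and the period is asymptotically the travel time around the smaller hole.* This proves, for two anchored spirals, the source-sink selection that Ref. [2] found numerically for one anchored and one free spiral.

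With more holes, the minimal circuit need not be a rim. Take two small, nearly touching holes of radius $r$, each of index $+1$. A loop around both has length close to $(2\pi+4)r$ and index two. Since $(\pi+2)r<2\pi r$, neither hole is a source.

### B. Excitability gradients

Let $M$ be the part of the unit sphere between the colatitudes $\vartheta_1$ and $\vartheta_2$, with $\beta=\beta(\vartheta)$ and indices $\pm1$. Suppose that $\sin\vartheta/c_0(\vartheta)$ has its minimum at a single point $\vartheta_*$. With $\varphi$ the longitude,
$$\ell(\Gamma)\ge\oint_\Gamma\frac{\sin\vartheta}{c_0}\,|d\varphi| ,$$
so the parallel $\vartheta_*$ is the only minimal circuit, and $P=2\pi\sin\vartheta_*/c_0(\vartheta_*)$. Measuring $\varphi$ in the direction of rotation, the late pattern is, up to a constant,
$$B=\frac{P\varphi}{2\pi}+\left|\int_{\vartheta_*}^{\vartheta}\Big[\frac1{c_0(\vartheta')^2}-\frac{P^2}{4\pi^2\sin^2\vartheta'}\Big]^{1/2}d\vartheta'\right| .\tag{18}$$
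Indeed, this function satisfies $|\nabla B|=1/c_0$, and its lines of steepest descent approach $\vartheta_*$. The last step of the proof of Theorem 2 then identifies it with (16).

If $\vartheta_*$ is an end point, Eq. (18) describes a spiral that unwinds from one hole and winds into the other. If $\vartheta_*$ is interior, the waves spiral *into both holes*. By (4), any smooth speed with $0<c_0<\sqrt{3/2}$ can be produced by a choice of $\beta$. For example, $c_0=\sin^2\vartheta$ with $\vartheta_1<\pi/2<\vartheta_2$ gives a persistent sink-sink pair driven from the equator.

## VI. Concluding Remarks

For waves attached to holes in a large FHN medium with slow recovery, the index theorem is both necessary and sufficient. The indices and the travel times fix the mean period and, on punctured spheres, the location of the sources. The circuit that sets the rhythm may surround several holes or touch none. Rotation around an obstacle therefore does not by itself identify that obstacle as the driver, which bears on the interpretation of cardiac activation maps.

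The results have three limitations. They do not cover free spiral cores. They establish persistence for an open set of initial data, together with the leading-order period and pattern, but not convergence to an exactly periodic orbit. Finally, $\varepsilon_0$ is obtained by compactness and is not explicit. Condition (4) includes the values $\alpha=0.2$ and $0.9\le\beta\le1$ of Ref. [2], but we make no claim for the particular size and time-scale ratio simulated there.
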